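\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\usepackage{cite}
\usepackage{esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of sharp propagation for the Fisher-KPP equation\\ with slowly decaying initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solutions of the Fisher-KPP equation accelerate when the initial data has a heavy tail. Henderson found the precise location of their level sets, in homogeneous and in periodic media, using the Feynman-Kac formula together with gradient and eigenfunction estimates. We prove his theorem in about a page, from the comparison principle and two explicit barriers. The same idea gives short proofs of his description of the profile for large times.
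\end{abstract}

\section{Introduction}

This note concerns the behavior for large times of the Cauchy problem
\begin{equation}\label{e_kpp}
\begin{cases}
u_t = u_{xx} + f(x,u), & t>0,\ x\in\R,\\
u(0,x) = u_0(x), & x\in\R.
\end{cases}
\end{equation}
Here $f$ has period $L$ in $x$ and vanishes at $u=0$ and $u=1$, and $u_0$ is a front-like function with a heavy tail on the right. The equation goes back to Fisher~\cite{Fisher} and to Kolmogorov, Petrovskii, and Piskunov~\cite{KPP}, and describes a population invading an empty habitat.

Exponentially decaying data leads to invasion at a finite speed. Hamel and Roques~\cite{HamelRoques} showed that heavier tails lead to acceleration: when $f=f(u)$, the level sets at time $T$ lie where $u_0$ has size $e^{-f'(0)T+o(T)}$. Henderson~\cite{Henderson} then determined this size up to a factor $1+o(1)$, for tails heavier than $e^{-\sqrt x}$, and did so in periodic media as well. In his result, the level $m$ is found where $u_0$ equals the constant that would evolve, in time $T$, into a state of mean $m$.

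We give an elementary proof of this theorem. It rests on one observation: if the initial values of two solutions have ratio close to $1$ on an interval of length $CT$, with $C$ a large enough constant, then at time $T$ the solutions are close at the center of the interval. It does not matter how small the initial values are, so no estimate has to follow the exponential growth of the solution.

\section{Main results}\label{s_results}

We assume that $f$ is $C^{1,\delta}$ in $u\in[0,1]$, uniformly in $x$, and that
\begin{equation}\label{e_f}
	f(x,u)>0 \text{ for } 0<u<1, \qquad \frac{f(x,u)}{u} \text{ is non-increasing in } u.
\end{equation}
As usual, $f$ is taken to be H\"older continuous in $x$, so that solutions are classical. The further condition $f_u(x,1)<0$ of~\cite{Henderson} is not needed.

The initial data $u_0:\R\to(0,1]$ is continuous (see Remark~\ref{r_rough} for measurable data) and satisfies
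\begin{equation}\label{e_data}
	\liminf_{x\to-\infty}u_0(x)>0, \qquad \lim_{x\to\infty}u_0(x)=0, \qquad \lim_{x\to\infty}e^{\epsilon x}u_0(x)=\infty \ \text{ for all } \epsilon>0.
\end{equation}
In addition, for some $x_0$,
\begin{align}
	&u_0'(x)<0 \ \text{ for } x\geq x_0, \label{e_monotonic}\\
	&\lim_{x\to\infty}\frac{u_0'(x)\log u_0(x)}{u_0(x)}=0. \label{e_regular}
\end{align}
We write $u_0^{-1}$ for the inverse of the restriction of $u_0$ to $[x_0,\infty)$. These hypotheses are in force throughout. The statements in this section are Henderson's, and our contribution is their proof.

\subsection{The homogeneous case}

\begin{thm}[{\cite[Theorem 2.1]{Henderson}}]\label{t_homogeneous}
Let $f=f(u)$, let $\varphi:\R\to(0,1)$ solve $\varphi'=f(\varphi)$, and define $T_m$ by $\varphi(T_m)=m$. For every $m\in(0,1)$ and $r>0$,
\[
	\limsup_{T\to\infty}\ \sup_{x\geq u_0^{-1}(\varphi(T_m-T))-rT}u(T,x)\leq m
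	\leq \liminf_{T\to\infty}\ \inf_{x\leq u_0^{-1}(\varphi(T_m-T))+rT}u(T,x).
\]
\end{thm}

For example, if $f(u)=u(1-u)$ and $u_0(x)=x^{-a}$ for large $x$, then the points where $u(T,\cdot)=m$ are asymptotic to $\big(\frac{1-m}{m}e^T\big)^{1/a}$.

\subsection{The inhomogeneous case}

In a periodic medium the solution oscillates within each cell, so one follows its averages. Let $\T=\R/L\Z$, and write $\av{w}=\fint_0^L w\,dx$ for the mean of a periodic function. For $b\in[0,1]$, let $V_b$ be the solution of the equation in~\eqref{e_kpp} with $V_b(0,\cdot)\equiv b$. It is $L$-periodic in $x$. By the maximum principle, $b\mapsto\av{V_b(T)}$ is continuous and increases strictly from $0$ to $1$. We may therefore define $B(m,T)$ by
\begin{equation}\label{e_B}
	\av{V_{B(m,T)}(T)}=m.
\end{equation}
The main theorem is the following.

\begin{thm}[{\cite[Theorem 2.4]{Henderson}}]\label{t_main}
For every $m\in(0,1)$ and $r>0$,
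\begin{equation}\label{e_mean_upper}
	\limsup_{T\to\infty}\ \sup_{x\geq u_0^{-1}(B(m,T))-rT}\ \fint_x^{x+L}u(T,y)\,dy\leq m
\end{equation}
and
\begin{equation}\label{e_mean_lower}
	\liminf_{T\to\infty}\ \inf_{x\leq u_0^{-1}(B(m,T))+rT}\ \fint_x^{x+L}u(T,y)\,dy\geq m.
\end{equation}
\end{thm}

Applying this at the levels $m\pm\epsilon$ locates the set $\overline E_m(T)=\{x:\fint_x^{x+L}u(T,y)\,dy=m\}$.

\begin{cor}\label{c_level_sets}
If $0<\epsilon<\min\{m,1-m\}$, then, for all large $T$,
\[
	\overline E_m(T)\subset\left[u_0^{-1}(B(m+\epsilon,T)),\ u_0^{-1}(B(m-\epsilon,T))\right].
\]
\end{cor}

The remaining two results involve the global in time problem
\begin{equation}\label{e_global}
	\varphi_t=\varphi_{xx}+f(x,\varphi)\ \text{ on }\R\times\T,\qquad 0\leq\varphi\leq1,\qquad \av{\varphi(0)}=\tfrac12.
\end{equation}
We show in Section~\ref{s_wellposed} that it has exactly one solution, and that its mean increases from $0$ to $1$. Define $T_m$ by $\av{\varphi(T_m)}=m$, with the conventions $T_1=\infty$ and $\varphi(\infty,\cdot)\equiv1$. Let $f_0$ be the principal eigenvalue of $\cL=\partial_{xx}+f_u(x,0)$ on $\T$, and let $\psi_0>0$ be its eigenfunction with $\av{\psi_0^2}=1$. Since $f_0\av{\psi_0}=\av{f_u(\cdot,0)\psi_0}$, we have $f_0>0$.

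\begin{prop}[{\cite[Proposition 2.5]{Henderson}}]\label{p_speed}
For every $m\in(0,1)$,
\[
	\lim_{T\to\infty}\frac{B(m,T)\av{\psi_0}}{\av{\varphi(T_m-T)\psi_0}}=1.
\]
In particular, $e^{f_0T}B(m,T)$ has a positive, finite limit.
\end{prop}

\begin{thm}[{\cite[Theorem 2.7]{Henderson}}]\label{t_profile}
Let $S_n=\av{\psi_0}^2u_0(nL)$, which lies in $(0,1]$. Then
\[
	\lim_{T\to\infty}\ \sup_{n\in\Z}\ \|u(T,\cdot)-\varphi(T_{S_n}+T,\cdot)\|_{L^\infty([nL,nL+L])}=0.
\]
\end{thm}

In~\cite{Henderson}, $S_n$ and the normalization of $\psi_0$ are written with integrals. When $L\neq1$ these must be read as averages, as the case $f=f(u)$ shows.

\subsubsection*{Related work}

The closest work is~\cite{Henderson}. From it we take the plan of comparing $u$ with $V_b$ by means of the monotonicity of $f(x,u)/u$. There, $u$ is bounded by products $wV_b$, where $w$ solves a diffusion equation with drift $2\partial_xV_b/V_b$. Controlling $w$ takes a uniform bound on this drift from regularity theory, the Feynman-Kac formula, and a Gaussian tail estimate, which is weighed against the size $1/B(m,T)$ of the data for $w$. That size is estimated from both sides using the principal eigenfunction, a modulated sub-solution, and an iteration in $m$.

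We replace $w$ by a constant and absorb the rest into an explicit additive error. This removes the auxiliary equation, the gradient bound, the probability, and the lower bound on $B(m,T)$. The crude upper bound that is still needed takes two lines, and no linearization enters the proof of Theorem~\ref{t_main}. Our Lemma~\ref{l_tail} is essentially \cite[Lemma 3.1]{Henderson}, with a shorter proof.

The tools themselves are classical. That the flow preserves an inequality $\theta v\leq w$ with $\theta\leq1$ is the monotonicity of the part metric; see, e.g., Kong and Shen~\cite{KongShen}. Exponential barriers are the usual way to limit the influence of distant data. Lemma~\ref{l_local} combines these two facts. Our construction of $\varphi$, as a limit of Cauchy problems trapped by the linearized equation, is also standard; compare~\cite{HamelNadirashvili}.

Later work on slowly decaying data has treated other equations. Bouin, Coville, and Zhang~\cite{BCZ} study weakly monostable reactions. Liang, Xu, and Zhou~\cite{LXZ} use Hamilton-Jacobi methods in almost periodic media, and find the value of $u_0$ at the level sets up to a factor $e^{o(T)}$. We know of no proof of Theorem~\ref{t_main} other than the original one.

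\subsubsection*{Plan of the paper}

Section~\ref{s_spreading} contains the entire proof of Theorems~\ref{t_homogeneous} and~\ref{t_main}, and uses nothing from the later sections. Proposition~\ref{p_speed} is proved in Section~\ref{s_speed} and Theorem~\ref{t_profile} in Section~\ref{s_profile}. Section~\ref{s_wellposed} treats~\eqref{e_global}.

\subsubsection*{Notation}

A \emph{solution} is a solution of $v_t=v_{xx}+f(x,v)$ with values in $[0,1]$. We let $K$ be a Lipschitz constant of $f$ in $u$, and we set $\mu=\inf_{x\leq x_0}u_0(x)$, which is positive. The notation $A\sim A'$ means that $A/A'\to1$. We use the comparison principle in its standard form~\cite[Chapter 3]{PW}: if $z$ and $a$ are bounded, $z_t-z_{xx}\leq az$ on $(0,T]\times I$, where $I$ is a bounded interval or $\R$, and $z\leq0$ on the parabolic boundary, then $z\leq0$.

\section{Location of the average-level sets}\label{s_spreading}

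We state three lemmas, use them to prove the main theorem, and then prove them in Section~\ref{ss_lemmas}. The first is the observation from the introduction.

\begin{lem}\label{l_local}
Let $v$ and $w$ be solutions, and let $0<\theta\leq1$. If $\theta v(0,\cdot)\leq w(0,\cdot)$ on $[x-R,x+R]$, then
\[
	\theta v(T,x)\leq w(T,x)+2e^{(K+1)T-R}\qquad\text{for all } T\geq0.
\]
\end{lem}

The second shows that $B(m,T)$ is exponentially small.

\begin{lem}\label{l_growth}
For each $\ell\in(0,1)$ there is $\kappa>0$ such that, for every $T>0$, a solution with $v(0,\cdot)\geq e^{-\kappa T}$ satisfies $v(T,\cdot)\geq\ell$.
\end{lem}

The third says that, where $u_0$ is exponentially small, it is nearly constant over distances of order $T$.

\begin{lem}\label{l_tail}
Fix $\kappa,A>0$. As $T\to\infty$, uniformly in $0<b\leq e^{-\kappa T}$,
\[
	u_0^{-1}(b)-AT\to\infty\qquad\text{and}\qquad \frac{u_0\big(u_0^{-1}(b)\pm AT\big)}{b}\to1.
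\]
\end{lem}

They yield a pointwise form of the main theorem.

\begin{prop}\label{p_pointwise}
Fix $\kappa,r>0$. As $T\to\infty$, uniformly in $0<b\leq e^{-\kappa T}$ and in $x$,
\begin{align}
	u(T,x)&\leq V_b(T,x)+o(1)\qquad\text{for } x\geq u_0^{-1}(b)-rT,\label{e_upper}\\
	u(T,x)&\geq V_b(T,x)-o(1)\qquad\text{for } x\leq u_0^{-1}(b)+rT.\label{e_lower}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorems~\ref{t_homogeneous} and~\ref{t_main}]
Choose $\ell\in(m,1)$, and take $\kappa$ from Lemma~\ref{l_growth}. Then $B(m,T)<e^{-\kappa T}$, since otherwise the mean in~\eqref{e_B} would be at least $\ell$. Apply Proposition~\ref{p_pointwise} with $b=B(m,T)$ and with $r+1$ in place of $r$. The average of $V_b(T,\cdot)$ over any interval $[x,x+L]$ is $m$. So, once $T\geq L$, averaging~\eqref{e_upper} and~\eqref{e_lower} gives~\eqref{e_mean_upper} and~\eqref{e_mean_lower}.

If $f=f(u)$, then $B(m,T)=\varphi(T_m-T)$ and $V_b(T,\cdot)\equiv m$. In this case~\eqref{e_upper} and~\eqref{e_lower} are Theorem~\ref{t_homogeneous}.
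\end{proof}

To prove Proposition~\ref{p_pointwise}, fix $\theta\in(0,1)$ and set
\[
	X=u_0^{-1}(b),\qquad R=(K+2)T,\qquad A=r+K+2.
\]
With this choice of $R$, the error in Lemma~\ref{l_local} is $2e^{-T}$. Below, how large $T$ must be does not depend on $b$ or $x$.

\subsection{The upper bound}

For large $T$, Lemma~\ref{l_tail} and~\eqref{e_monotonic} give $\theta u_0\leq b$ on $[X-AT,\infty)$. If $x\geq X-rT$, this half-line contains $[x-R,x+R]$. Lemma~\ref{l_local}, with $v=u$ and $w=V_b$, gives $\theta u(T,x)\leq V_b(T,x)+2e^{-T}$. Since $u\leq1$,
\[
	u(T,x)\leq V_b(T,x)+(1-\theta)+2e^{-T}.
\]
As $\theta$ is arbitrarily close to $1$, this proves~\eqref{e_upper}.

\subsection{The lower bound}

For large $T$ we have $b\leq\mu$, so Lemma~\ref{l_tail} and~\eqref{e_monotonic} give $\theta b\leq u_0$ on $(-\infty,X+AT]$. If $x\leq X+rT$, this half-line contains $[x-R,x+R]$. Lemma~\ref{l_local}, with $v=V_b$ and $w=u$, now gives
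\[
	V_b(T,x)\leq u(T,x)+(1-\theta)+2e^{-T},
\]
which proves~\eqref{e_lower}. \qed

\subsection{Proofs of the lemmas}\label{ss_lemmas}

\begin{proof}[Proof of Lemma~\ref{l_local}]
Denote the space variable by $y$, and let $z=\theta v-w\leq1$. By~\eqref{e_f}, $\theta f(y,v)\leq f(y,\theta v)$. Hence
\[
	z_t-z_{yy}\leq f(y,\theta v)-f(y,w)=az
\]
for some function $a$ with $|a|\leq K$. The positive function
\[
	Z(t,y)=e^{(K+1)t}\,\frac{\cosh(y-x)}{\cosh R}
\]
satisfies $Z_t-Z_{yy}=KZ\geq aZ$. We have $z\leq0\leq Z$ on $[x-R,x+R]$ at $t=0$, and $z\leq1\leq Z$ at $y=x\pm R$. By comparison, $z(T,x)\leq Z(T,x)\leq2e^{(K+1)T-R}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l_growth}]
Let $\kappa=\min_xf(x,\ell)/\ell>0$. By~\eqref{e_f}, $f(x,s)\geq\kappa s$ for $0\leq s\leq\ell$. Thus $\ell e^{\kappa(t-T)}$ is a sub-solution for $0\leq t\leq T$. It starts below $v$ and ends at $\ell$.
\end{proof}

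\begin{proof}[Proof of Lemma~\ref{l_tail}]
Let $h=-\log u_0\geq0$ and $X=u_0^{-1}(b)$, so that $h(X)\geq\kappa T$. By~\eqref{e_data}, $h(x)=o(x)$ as $x\to\infty$. Hence $X/T\to\infty$, which gives the first claim. Condition~\eqref{e_regular} says exactly that $(h^2)'\to0$ at infinity. So, for $y=X\pm AT$, the mean value theorem gives
\[
	\left|\log\frac{u_0(y)}{b}\right|=\frac{|h(y)^2-h(X)^2|}{h(y)+h(X)}\leq\frac{AT}{\kappa T}\sup_{[X-AT,\infty)}|(h^2)'|\longrightarrow0.\qedhere
\]
\end{proof}

The proof of the main theorem is now complete. We add two remarks on the hypotheses.

\begin{rem}\label{r_general}
Without~\eqref{e_regular}, one can skip Lemma~\ref{l_tail} and take $\theta=1$. For $b\leq\mu$, Lemma~\ref{l_local} gives $u(T,\cdot)\leq V_b(T,\cdot)+2e^{-T}$ on $[X+R,\infty)$ and $u(T,\cdot)\geq V_b(T,\cdot)-2e^{-T}$ on $(-\infty,X-R]$. Hence Corollary~\ref{c_level_sets} still holds if its interval is enlarged by $(K+3)T$ on each side. In the homogeneous case, such a bound is announced without proof in \cite[Remark 2.3]{Henderson}.
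\end{rem}

\begin{rem}\label{r_rough}
The main theorem also holds if $u_0$ is only measurable to the left of $x_0$, in which case $\mu$ may vanish. Lemma~\ref{l_local} extends to such data by approximation, and $\mu>0$ was used only to prove~\eqref{e_lower} for $x\leq x_0+R$. For these $x$, start at time $1$. Since $u$ lies above the solution of the heat equation, there is $c>0$ with $u(1,y)\geq c$ for $y\leq x_0$ and $u(1,y)\geq c\,u_0(y+1)$ for $y\geq x_0$. So $u(1,\cdot)\geq e^{-o(T)}$ on $(-\infty,x_0+2R]$, while $V_b(1,\cdot)\leq e^{K-\kappa T}$. Lemma~\ref{l_local}, with $\theta=1$, gives~\eqref{e_lower}.
\end{rem}

\section{Identification of the speed}\label{s_speed}

In this section we relate $V_b$ to $\varphi$. We need the following properties of $\varphi$, which are proved in Section~\ref{s_wellposed}.

\begin{lem}\label{l_global}
Problem~\eqref{e_global} has a solution $\varphi$ whose mean is strictly increasing and which satisfies, for some $\alpha>0$ and uniformly in $x$,
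\[
	\varphi(t,x)\sim\alpha e^{f_0t}\psi_0(x)\ \text{ as } t\to-\infty,\qquad \varphi(t,x)\to1\ \text{ as } t\to\infty.
\]
\end{lem}

Until uniqueness is established, $\varphi$ denotes this particular solution. Taking means, we find that
\begin{equation}\label{e_TS}
	\alpha e^{f_0T_S}\av{\psi_0}\sim S\qquad\text{as } S\to0.
\end{equation}

We also need to compare a periodic solution $v$, started at time $s$, with $p(t)=e^{(t-s)\cL}v(s)$. By our assumptions on $f$, there is $M$ such that $(f_u(x,0)-Mv^\delta)v\leq f(x,v)\leq f_u(x,0)v$. The comparison principle gives first the upper and then the lower bound in
\begin{equation}\label{e_linear}
	p(t,x)\exp\Big(-M\int_s^t\|p(\tau)\|_\infty^\delta\,d\tau\Big)\leq v(t,x)\leq p(t,x).
\end{equation}

The next lemma says that a small periodic solution follows a translate of $\varphi$ forever. By Lemma~\ref{l_local}, it is enough to check this at one fixed time, when the evolution is still linear.

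\begin{lem}\label{l_follow}
For each $\eta>0$ there are $t_1,\epsilon>0$ with the following property. If $v$ is a periodic solution with $0<v(0,\cdot)\leq\epsilon$, and $S=\av{\psi_0}\av{v(0)\psi_0}$, then
\begin{equation}\label{e_follow}
	e^{-\eta}\leq\frac{v(t,x)}{\varphi(T_S+t,x)}\leq e^{\eta}\qquad\text{for all } t\geq t_1 \text{ and } x\in\T.
\end{equation}
\end{lem}

\begin{proof}
Let $f_0=\lambda_0>\lambda_1\geq\cdots$ be the eigenvalues of $\cL$, with eigenfunctions $\psi_j$ orthonormal for the measure $dx/L$. The kernel of $e^{t\cL}$ is $k_t(x,y)=\sum_je^{\lambda_jt}\psi_j(x)\psi_j(y)$. For $t\geq1$, the Cauchy-Schwarz inequality bounds the sum over $j\geq1$ by $e^{\lambda_1(t-1)}\max_zk_1(z,z)$. Thus $k_t(x,y)\sim e^{f_0t}\psi_0(x)\psi_0(y)$ uniformly as $t\to\infty$. We may therefore fix $t_1$, independent of $v$, such that $p(t_1)=e^{t_1\cL}v(0)$ is within a factor $e^{\eta/2}$ of
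\[
	q=e^{f_0t_1}\av{v(0)\psi_0}\,\psi_0.
\]
Now let $\epsilon\to0$. Since $p\leq\epsilon e^{Kt_1}$ on $[0,t_1]$, \eqref{e_linear} gives $v(t_1)\sim p(t_1)$. Since $S\leq\epsilon$, Lemma~\ref{l_global} and~\eqref{e_TS} give $\varphi(T_S+t_1)\sim q$. Both limits are uniform in $v$ and $x$, so~\eqref{e_follow} holds at $t=t_1$ when $\epsilon$ is small. Lemma~\ref{l_local}, with $\theta=e^{-\eta}$ and $R\to\infty$, extends both inequalities to all later times.
\end{proof}

Set $\beta=\av{\psi_0}^2$. For $v=V_b$, the lemma shows that, uniformly in $x$,
\begin{equation}\label{e_Vphi}
	V_b(T,x)-\varphi(T_{\beta b}+T,x)\to0\qquad\text{as } (b,T)\to(0,\infty).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p_speed}]
Let $b=B(m,T)$, which tends to $0$ by Lemma~\ref{l_growth}. Taking means in~\eqref{e_Vphi} gives $\av{\varphi(T_{\beta b}+T)}\to m$, and so $T_{\beta b}+T\to T_m$. By~\eqref{e_TS} and Lemma~\ref{l_global},
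\[
	b\av{\psi_0}\sim\alpha e^{f_0T_{\beta b}}\sim\alpha e^{f_0(T_m-T)}\sim\av{\varphi(T_m-T)\psi_0}.\qedhere
\]
\end{proof}

\section{Convergence to the global in time solution}\label{s_profile}

Here we combine Proposition~\ref{p_pointwise} with~\eqref{e_Vphi}.

\begin{proof}[Proof of Theorem~\ref{t_profile}]
Let $b_*=e^{-f_0T/2}$, and take $T\geq L$ so large that $b_*\leq\mu$. We use Proposition~\ref{p_pointwise} with $\kappa=f_0/2$ and $r=1$. All errors below are uniform in $n$ and in $x\in[nL,nL+L]$.

Suppose first that $nL\geq u_0^{-1}(b_*)$, and let $b=u_0(nL)\leq b_*$. Both~\eqref{e_upper} and~\eqref{e_lower} apply at $x$, and $\beta b=S_n$. Hence
\[
	u(T,x)=V_b(T,x)+o(1)=\varphi(T_{S_n}+T,x)+o(1).
\]

Suppose next that $nL<u_0^{-1}(b_*)$. We show that both functions are close to $1$. By~\eqref{e_TS}, $T_{\beta b_*}+T=T/2+O(1)$, which tends to infinity. So~\eqref{e_lower} and~\eqref{e_Vphi} give
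\[
	1\geq u(T,x)\geq\varphi(T_{\beta b_*}+T,x)-o(1)=1-o(1).
\]
Moreover $u_0(nL)\geq b_*$, so $T_{S_n}\geq T_{\beta b_*}$ and $\varphi(T_{S_n}+T,x)=1-o(1)$ as well.
\end{proof}

\section{Existence and uniqueness of the global in time solution}\label{s_wellposed}

We first construct $\varphi$, using only~\eqref{e_linear} and Lemma~\ref{l_growth}.

\begin{proof}[Proof of Lemma~\ref{l_global}]
Let $p(t,x)=e^{f_0t}\psi_0(x)$. For $s$ so negative that $p(s)<1$, let $\Phi_s$ be the solution with $\Phi_s(s)=p(s)$. By~\eqref{e_linear}, with $C=M\|\psi_0\|_\infty^\delta/(\delta f_0)$,
\[
	p\exp\big(-Ce^{\delta f_0t}\big)\leq\Phi_s\leq p\qquad\text{for } t\geq s.
\]
The upper bound and the comparison principle show that $\Phi_s$ decreases as $s$ decreases. By interior parabolic estimates, its limit $\Phi$ as $s\to-\infty$ is a solution on $\R\times\T$. It obeys the same bounds, so $\Phi\sim p$ as $t\to-\infty$.

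We have $\Phi>0$, and $\Phi<1$ by the strong maximum principle. Thus $\frac{d}{dt}\av{\Phi}=\av{f(\cdot,\Phi)}>0$. Lemma~\ref{l_growth} shows that $\Phi\to1$ uniformly as $t\to\infty$. A translate of $\Phi$ in time is the required $\varphi$.
\end{proof}

\begin{prop}
The solution of~\eqref{e_global} is unique.
\end{prop}

\begin{proof}
Let $\tilde\varphi$ be any solution of~\eqref{e_global}, and let $s<0$. Since $0\leq f(x,u)\leq Ku$,
\[
	e^{\partial_{xx}}\tilde\varphi(s-1)\leq\tilde\varphi(s)\leq e^Ke^{\partial_{xx}}\tilde\varphi(s-1).
\]
The heat kernel of $\T$ at time $1$ lies between two positive constants, so $\max\tilde\varphi(s)\leq C\min\tilde\varphi(s)$ with $C$ independent of $s$. Because $\av{\tilde\varphi(0)}=1/2$, the function $\tilde\varphi(s)$ is not identically zero, and Lemma~\ref{l_growth} with $\ell=3/4$ gives $\min\tilde\varphi(s)<e^{\kappa s}$. Hence $\tilde\varphi(s)$ is positive and tends to $0$ uniformly as $s\to-\infty$.

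Given $\eta>0$, apply Lemma~\ref{l_follow} to $\tilde\varphi(s+\cdot)$ with $s$ very negative. This gives $\sigma_\eta\in\R$ such that
\[
	e^{-\eta}\varphi(t+\sigma_\eta,x)\leq\tilde\varphi(t,x)\leq e^{\eta}\varphi(t+\sigma_\eta,x)\qquad\text{for all } t\geq-1/\eta.
\]
Taking means at $t=0$ shows that $\sigma_\eta\to0$ as $\eta\to0$. In the limit, $\tilde\varphi=\varphi$.
\end{proof}

\end{document}
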